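# Sharp thresholds for Tobin taxes in Minority Game markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the grand-canonical Minority Game an arbitrarily small transaction tax removes the excess volatility of a crowded market, and we determine how long this takes. With $N_s$ speculators, $n_s\gg1$ of them per information pattern, and a cost $\varepsilon$ per trade, the volatility falls from order $n_s$ to $n_s^{-1+o(1)}$, however small $\varepsilon$ is. The fall sets in after at most $N_s/4\varepsilon$ steps, and the constant $1/4$ is sharp. For Gaussian strategies we obtain the volatility in closed form as a function of tax and time. It declines by a factor $\mathrm e$ and then collapses discontinuously at time $N_s/(\varepsilon\sqrt{8\pi\mathrm e})$. In every finite market the revenue from speculators is at most a quarter of the predictability supplied by producers. In crowded markets it follows a parabola which attains this bound. All results concern the exact discrete-time dynamics.

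## I. Introduction

Tobin proposed a small levy on currency transactions as a means of discouraging speculation and steadying exchange rates [1]. Its effect is not obvious, since the speculators who generate fluctuations also absorb the imbalances created by other traders. Agent-based models have been used to weigh these two roles. Several find that a moderate tax lowers volatility [2,3], although the outcome can depend on how trading is organized [4].

Bianconi, Galla and Marsili [5] studied the question in the grand-canonical Minority Game (GCMG) of Challet and Marsili [6]. They found that a tax reduces volatility when the market is crowded with speculators and close to a critical line, and that the revenue from speculators peaks at an intermediate rate. They also reported that the tax acts after a time inversely proportional to the cost of trading.

The reduction of volatility in Ref. [5] rests on simulations. The excess volatility which the tax removes is absent from the stationary theory, obtained by replicas or generating functionals [5–7], and is attributed to a critical region of finite systems. We know of no earlier proof of the effect, and of no formula for its size or onset.

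Here we supply these. In brief, we show that in large crowded markets excess volatility is a transient for every positive cost $\varepsilon$. Its lifetime is $N_s/4\varepsilon$ in the worst case. For Gaussian strategies we compute its whole course, which ends in a jump.

Several ingredients are borrowed. Crowding as a source of volatility goes back to Ref. [8]. Representing scores by cumulated demands, and the period-two instability of crowded games, appear in Refs. [9,10]. We also use the link between fictitious play and the Frank–Wolfe algorithm [11], exponential drift estimates [12], and the splitting of a random sign sum into large and small terms [13].

Section II defines the model. Section III treats the tax in the original game, and Section IV the Gaussian one. Proofs are in the Appendix.

## II. The grand-canonical Minority Game

### A. The model

There are $N_s=n_sP$ speculators and $N_p=n_pP>0$ producers, with $N=N_s+N_p$. At each step a pattern $\mu(t)$ is drawn independently and uniformly from $\{1,\dots,P\}$. Every agent holds a fixed strategy in $\mathbb R^P$. Unless stated otherwise its entries are independent random signs, as in Ref. [5].

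Producers always trade, and $\Omega$ is the sum of their strategies. Speculator $i$ has strategy $a_i$ and score $u_i$. He trades, $n_i(t)=1$, if $u_i(t)>0$, and otherwise $n_i(t)=0$. Put

$$S(t)=\sum_i n_i(t)a_i,\qquad B(t)=\Omega+S(t),\qquad V(t)=\sum_i n_i(t).$$

The excess demand is $A(t)=B^{\mu(t)}(t)$, and the scores obey

$$u_i(t+1)=u_i(t)-a_i^{\mu(t)}A(t)-\varepsilon .\tag{1}$$

The cost $\varepsilon=\varepsilon_0+\tau$ is the sum of a profit margin $\varepsilon_0\ge0$ and the tax $\tau$. With $e_\mu$ the coordinate vectors, Eq. (1) is solved by

$$u_i(t)=a_i\cdot y(t)-\varepsilon t,\qquad y(t+1)=y(t)-A(t)e_{\mu(t)}.\tag{2}$$

Zero initial scores correspond to $y(0)=0$. Other choices of $y(0)$ describe a market with a past.

### B. Price process, volatility and predictability

The log-price changes by $A(t)/\sqrt N$. Its conditional mean square and the volatility are

$$v(t)=\frac{|B(t)|^2}{PN},\qquad \sigma^2(t)=\mathbb E\,v(t),$$

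where the expectation is over the patterns drawn. With $\langle\cdot\rangle$ a long-time average, the predictability is $H=(PN)^{-1}\sum_\mu\langle A|\mu\rangle^2$. Without speculative trading it equals $H_0=|\Omega|^2/PN$. The speculative volume is $\nu=\langle V\rangle/N$, and the revenue from speculators is $R_s=\tau\nu$.

### C. The behaviour of the GCMG

A continuous-time approximation [6,9] predicts that the mean activities $\phi_i\in[0,1]$ minimize

$$H_\varepsilon(\phi)=\frac1P\Big|\Omega+\sum_i\phi_ia_i\Big|^2+2\varepsilon\sum_i\phi_i .\tag{3}$$

The replica analysis of Eq. (3) gives a critical line at $\varepsilon=0$, $n_s\ge n_s^\star(n_p)$. Simulations show anomalous fluctuations near this line, in a window estimated to shrink as $N^{-1/4}$ [6].

By a *crowded market* we mean the limit $P\to\infty$ at fixed $n_s,n_p$, followed by $n_s\to\infty$. The symbol $o(1)$ refers to the second limit. A property holds for *typical* strategies if, at large fixed $n_s$, its probability tends to one as $P\to\infty$.

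Two facts, proved in Appendix 2, set the scale. For typical strategies $v\le(\frac14+o(1))n_s$ in every state. If $\varepsilon=0$, then $v\ge cn_s$ in every state with $y\ne0$, for a constant $c>0$. A crowded market without costs therefore never settles.

## III. Tobin tax in the GCMG

We begin with bounds that hold at any size. Let $\Lambda$ be the largest eigenvalue of $\sum_ia_ia_i^{\mathsf T}$.

**Theorem 1.** *Let the strategies and $y(0)$ be arbitrary, and let $\varepsilon>0$. Almost surely $H$ and $\nu$ exist and equal their values at any minimizer of Eq. (3). Moreover*

$$\varepsilon\nu\le\sqrt{HH_0}-H\le H_0/4,\tag{4}$$

*and every limit point of $(NT)^{-1}\sum_{t<T}A(t)^2$ lies between $H$ and*

$$H+\frac{\Lambda}{P}\nu\le H_0\Big(1+\frac{\Lambda}{4\varepsilon P}\Big).\tag{5}$$

For random strategies $\Lambda\simeq(1+\sqrt{n_s})^2P$. The bound (5) is then about $n_p/4\varepsilon$ for large $n_s$, so it does not grow with the number of speculators.

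Our main result is much stronger for crowded markets. Define $\varepsilon_m=\sqrt{2n_p\ln n_s}$.

**Theorem 2.** *Fix $0<\kappa<1/4$. The following hold for typical binary strategies in a crowded market. Parts (a) and (b) are uniform in $0<\varepsilon\le\varepsilon_m/2$ and $|y(0)|\le N_s$.*

*(a) If $\varepsilon t\ge N_s\ln^4n_s$, then $\sigma^2(t)\le n_s^{-1+o(1)}$.*

*(b) If $\varepsilon T\ge(\frac14+\kappa)N_s$, then $T^{-1}\sum_{T\le t<2T}\sigma^2(t)\le n_s^{1/2+o(1)}$.*

*(c) For each fixed $\varepsilon>0$ there is an initial state with $|y(0)|\le N_s$ such that, with probability $1-o(1)$,*

$$v(t)=\big(\tfrac14+o(1)\big)n_s\qquad\text{for all }\ \varepsilon t\le(\tfrac14-\kappa)N_s .$$

In part (a), $\varepsilon$ may tend to zero arbitrarily fast as $P$ grows. Any positive cost thus lowers the volatility by a factor $n_s^{2-o(1)}$. Large markets have no window around the critical line in which volatility of order $n_s$ survives at long times.

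Parts (b) and (c) locate the worst-case threshold at

$$\varepsilon t=N_s/4 .$$

A tax therefore shortens the worst-case turbulent period by the factor $\varepsilon_0/(\varepsilon_0+\tau)$. The state in part (c) concentrates its large price changes on one pattern, a behaviour seen numerically in Ref. [7].

The revenue curve also has an explicit limit.

**Theorem 3.** *Let $\varepsilon=\chi\varepsilon_m$ with $\chi>0$ fixed. In a crowded market, in probability,*

$$\frac{\varepsilon\nu}{H_0}\to\chi(1-\chi)_+,\qquad \frac H{H_0}\to\min(\chi,1)^2 .$$

At fixed $\varepsilon_0$, the limiting revenue is largest at $\tau=\varepsilon_m/2$, where it equals $H_0/4$. Both inequalities in Eq. (4) are thus sharp. At that rate $H\simeq n_p/4n_s$, so the exponent $-1$ in Theorem 2(a) cannot be improved.

## IV. Markets with Gaussian strategies

We now let all strategy entries be standard Gaussian. Real-valued strategies were introduced into the Minority Game in Ref. [14]. This choice allows us to follow the whole evolution from zero initial scores.

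Let $\gamma$ be the standard normal density, and put $x=\varepsilon t/N_s$ and $r=|y|/N_s$. In a crowded market $B$ is close to $N_s\gamma(x/r)\,y/|y|$. Drawing pattern $\mu$ then multiplies $y_\mu$ by $1-\gamma(x/r)/r$. The length of $y$ is steady when this factor is $-1$. In terms of $q=x/r$ this condition reads

$$q\,\gamma(q)=2x .\tag{6}$$

Equation (6) has a root $q(x)\in(0,1)$ precisely when

$$0<x<x_c=\frac1{\sqrt{8\pi\mathrm e}}\approx0.121 .$$

The next theorem shows that the market follows this root until it disappears.

**Theorem 4.** *Fix $\varepsilon>0$ and let $y(0)=0$. In a crowded market with Gaussian strategies,*

$$\frac{v(t)}{n_s}\to\begin{cases}\gamma(q(x))^2=\dfrac1{2\pi}\exp W_0(-8\pi x^2),&0<x<x_c,\\[2mm]0,&x>x_c,\end{cases}$$

*where $W_0$ is the principal Lambert function. The active fraction $V/N_s$ tends to $\int_{q(x)}^\infty\gamma$ below $x_c$, and to zero above it. Convergence is in probability, uniformly on compact subsets of $(0,\infty)\setminus\{x_c\}$.*

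Before the threshold the volatility declines only from $n_s/2\pi$ to $n_s/2\pi\mathrm e$, while the active fraction goes from $50\%$ to about $16\%$. Both then jump to zero on these scales. Calming the market by time $T$ therefore requires $\varepsilon_0+\tau>x_cN_s/T$. A smaller tax gains at most a factor $\mathrm e$.

## V. Conclusions

We have proved the stabilizing effect of a Tobin tax in the crowded GCMG, with the sharp exponent for its size and the sharp constant for its worst-case onset. In large markets the relevant control parameter is the accumulated cost per speculator, $\varepsilon t/N_s$.

Some questions remain open. Theorems 2–4 are asymptotic, and some of their error terms decay only logarithmically in $n_s$. Of our results, only Theorem 1 applies to the values $P\approx10$ simulated in Ref. [5]. We expect the curve of Theorem 4 to hold for binary strategies started from zero scores, but have not proved it. That would require showing that $y$ stays spread over many patterns. We have also not treated the tails of returns, or markets in which agents are replaced.

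## Appendix

### 1. Proof of Theorem 1

Let $\bar\phi(t)=t^{-1}\sum_{t'<t}\mathbf n(t')$, where $\mathbf n=(n_i)$, and let $m(\phi)=\Omega+\sum_i\phi_ia_i$. The increment of $y$ is bounded and has conditional mean $-B/P$. The martingale law of large numbers gives, almost surely as $t\to\infty$,

$$y(t)/t=-m(\bar\phi)/P+o(1),\qquad u(t)/t=-\tfrac12\nabla H_\varepsilon(\bar\phi)+o(1).$$

The vector $\mathbf n(t)$ maximizes $u(t)\cdot\phi$ over the cube. With $\Delta_t=H_\varepsilon(\bar\phi(t))-\min H_\varepsilon$, convexity therefore gives

$$\nabla H_\varepsilon(\bar\phi)\cdot(\mathbf n-\bar\phi)\le-\Delta_t+o(1).$$

Since $\bar\phi(t+1)=\bar\phi+(\mathbf n-\bar\phi)/(t+1)$, we get $(t+1)\Delta_{t+1}\le t\Delta_t+o(1)$. Hence $\Delta_t\to0$.

By strict convexity in $m$, all minimizers $\phi$ share the same $m$, and hence the same $\sum_i\phi_i$. This identifies $\langle A|\mu\rangle=m^\mu$ and $\nu=\sum_i\phi_i/N$.

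At a minimizer, the derivative of $H_\varepsilon(\lambda\phi)$ at $\lambda=1$ is nonpositive. Thus $\varepsilon\sum_i\phi_i\le(m\cdot\Omega-|m|^2)/P$, which gives Eq. (4).

Finally, $A^2$ and $|B|^2/P$ have asymptotically equal time averages, and

$$0\le\frac1T\sum_{t<T}|B(t)|^2-|m(\bar\phi(T))|^2\le\Lambda\sum_i\bar\phi_i(1-\bar\phi_i).$$

This gives Eq. (5). ∎

### 2. Typical strategies

From now on write

$$M=N_s,\qquad n=n_s,\qquad h=\sqrt{2\ln n},\qquad \eta=n^{-1/2}\ln n .$$

We take $n$ large, and then $P$ large. Positive constants $c,C$ do not depend on $n$ or $P$. They depend on $\varepsilon$ only in Appendices 5 and 7.

For a fresh binary or Gaussian strategy $a$, define

$$p(y,\theta)=\Pr(a\cdot y>\theta),\qquad F(y,\theta)=\mathbb E[a\,\mathbf 1\{a\cdot y>\theta\}].$$

For $y\neq0$ and $\theta\ge0$, Hoeffding's bound gives $\Pr(a\cdot y\ge\theta)\le\exp(-\theta^2/2|y|^2)$. The Paley–Zygmund inequality gives $p(y,|y|/2)\ge3/32$.

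Typical strategies have the following four properties.

**(S1)** $|\Omega|\simeq P\sqrt{n_p}$. The unit vector $w=-\Omega/|\Omega|$ satisfies $\|w\|_\infty\le P^{-1/3}$ and $\sum_i(a_i\cdot w-h)_+\le P/h^2$.

The first two claims are standard bounds for independent subgaussian coordinates. Given $\Omega$, the terms of the sum are independent with variance at most one. By the central limit theorem their mean tends to a limit at most $\gamma(h)/h^2=(\sqrt{2\pi}\,nh^2)^{-1}$. Chebyshev's inequality finishes the proof.

**(S2)** For every set $I$ of speculators,

$$\Big|\sum_Ia_i\Big|^2\le5M|I|,\qquad\Big|\sum_Ia_i\Big|\le2h\max(|I|,P).$$

For $|I|=j$, each coordinate $X$ of the sum has $\mathbb E\exp(X^2/4j)\le\sqrt2$. Markov's inequality and a union bound give $|\sum_Ia_i|^2\le4j[P+j\ln(\mathrm eM/j)]$ for all $I$, except with probability $M(\sqrt2/\mathrm e)^P$. Both claims follow.

**(S3)** If a half-space has probability $p$ and contains $j$ of the $a_i$, then

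$$j\le2Mp+CP\ln n,\qquad Mp\le2j+CP\ln n .$$

In particular, for every $y\ne0$ at least $M/25$ speculators have $a_i\cdot y>|y|/2$.

For a class of sets of Vapnik–Chervonenkis (VC) dimension $d$, with probability $1-\beta$ all empirical frequencies $\hat p$ satisfy [15, Thm. 5.1]

$$(p-\hat p)^2\le\frac4M\max(p,\hat p)\Big[d\ln\frac{2\mathrm eM}d+\ln\frac8\beta\Big].$$

Take $d=P+1$ and $\beta=\mathrm e^{-P}$.

**(S4)** In every state, with $\theta=\varepsilon t$, we have $|B/M-F|\le\eta$ and $|V/M-p|\le\eta$.

Intersections of two half-spaces have VC dimension at most $CP$. Their frequencies therefore deviate uniformly by at most $Cn^{-1/2}$, by [16, Thm. 8.3.23] and bounded differences. For a unit vector $\zeta$, write

$$a\cdot\zeta=\int_0^\infty\big(\mathbf 1\{a\cdot\zeta>l\}-\mathbf 1\{a\cdot\zeta<-l\}\big)\,dl .$$

The range $l\le h$ contributes at most $Chn^{-1/2}$ to $\zeta\cdot(S/M-F)$. By (S3), at most $CP\ln n$ speculators have $|a_i\cdot\zeta|>h$. By (S2) and Hoeffding's bound, the range $l>h$ then contributes at most $Ch^3/n$. Lastly $|\Omega|/M\le C/n$.

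We can now verify the two facts of Section II C. By symmetry $F=\frac12\mathbb E[a(\mathbf 1\{a\cdot y>\theta\}-\mathbf 1\{a\cdot y<-\theta\})]$, so Bessel's inequality gives

$$|F|^2\le p/2\le1/4 .\tag{7}$$

With (S4) this yields the upper bound on $v$. If $\varepsilon=0$ and $y\ne0$, then (S3) gives $|S|\ge S\cdot y/|y|\ge M/50$, which yields the lower bound.

### 3. A geometric lemma

Let $k$ be $h$ or $h/\sqrt2$, and put $\delta=k^{-3/2}$ and $\rho=k^{-1/4}$.

**Lemma 1.** *Let $w$ be any unit vector with $\|w\|_\infty\le P^{-1/3}$. Let $\theta>0$ and $R=\theta/k$, and suppose that $p(y,\theta)\le k^5\mathrm e^{-k^2/2}$. Then $y\cdot w\le(1+2\delta)R$. If also $|y-Rw|\ge\rho R/4$, then $y\cdot w\le(1-ck^{-5/4})R$.*

*Proof.* Paley–Zygmund gives $|y|\le2\theta$. Write $y=y'+y''$, where $y'$ keeps the coordinates exceeding $\theta P^{-1/4}$ in modulus. Then $\|y'\|_1\le4\theta P^{1/4}$, so $|y'\cdot w|\le\delta R$ for large $P$. We claim that

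$$\tfrac12|y'|+k|y''|\le(1+\delta)\theta .\tag{8}$$

This is immediate if $|y''|\le\theta P^{-1/8}$. Otherwise the Berry–Esseen theorem applies to $a\cdot y''$ with error $CP^{-1/8}$. Independence gives $p(y,\theta)\ge\frac3{32}\,p(y'',\theta-|y'|/2)$. The Gaussian tail at $(\theta-|y'|/2)/|y''|$ is therefore at most $12k^5\mathrm e^{-k^2/2}$. This forces the ratio to exceed $(1-\delta/2)k$, which proves Eq. (8).

Put $\Delta=(1+2\delta)R-y\cdot w$. Equation (8) gives $\Delta\ge|y'|/2k\ge0$ and $|y''|\le(1+\delta)R$. Expanding the square,

$$|y-Rw|^2\le4k^2\Delta^2+2R\Delta .$$

If the left side is at least $(\rho R/4)^2$, then $\Delta\ge Rk^{-5/4}/12$, which is much larger than $\delta R$. ∎

### 4. Proof of Theorem 2(a) and (b)

Take $k=h$, $\theta=\varepsilon t$, $R=\theta/h$ and $w$ as in (S1). Put $z=y-(1-\delta)Rw$. The increment $\xi$ of $z$ has conditional mean $-(S-fw)/P$, where

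$$f=|\Omega|-(1-\delta)\varepsilon P/h\in[cP,CP].$$

By (S2), $|\xi|\le3M$ and $\mathbb E|\xi|^2\le20M(V+P)/P$.

*The drift.* We claim that

$$z\cdot(S-fw)\ge|z|(V+P)/h^3\qquad\text{whenever }|z|\ge\rho R .\tag{9}$$

We have $a_i\cdot z\ge u_i+\delta\theta-R(a_i\cdot w-h)_+$. Summing over active speculators and using (S1),

$$z\cdot S\ge\sum_i(u_i)_++\delta\theta V-RP/h^2 .$$

There are three cases.

- If $|y|>4\theta$, then $\sum_i(u_i)_+\ge M|y|/100$ by (S3), and $|z|\le2|y|$. This term dominates all others in Eq. (9).
- If $|y|\le4\theta$ and $V>h^4P$, then $|z|\le5\theta$. Half of $\delta\theta V$ exceeds $|z|V/h^3$. The other half is at least $h^{5/2}\theta P/2$ and dominates the remaining terms, which are $O(\theta P)$.
- If $|y|\le4\theta$ and $V\le h^4P$, then (S3) permits us to use Lemma 1, which gives $-z\cdot w\ge ch^{-5/4}R$. The left side of Eq. (9) is then at least $\delta\theta V+c\theta Ph^{-9/4}$, which suffices.

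*Confinement.* Fix a horizon $T$ and set

$$\lambda=\frac1{200Mh^3},\qquad b=\max\Big(\frac{\rho\varepsilon T}h,\frac1\lambda\Big),\qquad U(z)=\exp\sqrt{1+\lambda^2|z|^2}.$$

The Hessian of $U$ has norm at most $2\lambda^2U$, and $U$ changes by less than a factor two along a step. Hence

$$\frac{U(z+\xi)}{U(z)}\le1+\frac{\lambda^2z\cdot\xi}{\sqrt{1+\lambda^2|z|^2}}+2\lambda^2|\xi|^2 .$$

If $t\le T$ and $|z|\ge b$, Eq. (9) bounds the conditional mean of this ratio by

$$1-\frac{\lambda(V+P)}{Ph^3}\Big(\frac12-\frac15\Big)\le1-\alpha,\qquad\alpha=\frac\lambda{4h^3}.$$

If $|z|<b$, the mean is at most $1+1/P$. Thus

$$\mathbb EU_{t+1}\le(1-\alpha)\mathbb EU_t+(\alpha+1/P)\mathrm e^{1+\lambda b}.$$

Since $|z(0)|\le b$, iteration and Markov's inequality give

$$\Pr(|z(t)|>b+l)\le Cnh^6\mathrm e^{-\lambda l}\qquad(t\le T).\tag{10}$$

*Part (a).* If $\varepsilon T\ge M\ln^4n$, then $b=\rho\varepsilon T/h$ and $\lambda b\ge4\ln n$. Except with probability $n^{-2}$, we thus have $|y(T)|\le(1+2\rho)\varepsilon T/h$. Hoeffding's bound then gives $p\le n^{-1+o(1)}$. By (S3) and (S2), $V$ and $|B|$ are at most $Pn^{o(1)}$, so $v\le n^{-1+o(1)}$. The exceptional event adds at most $1/n$ to $\sigma^2$.

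*Part (b).* By part (a) we may assume $\varepsilon T\le M\ln^4n$. Equation (10), with horizon $2T$, gives $\mathbb E|y(t)|^2\le M^2n^{o(1)}$ for $t\le2T$.

The conditional mean increment of $|y|^2$ is $(|B|^2-2y\cdot B)/P$. For $t\ge T$, combine (S4), Eq. (7) and $y\cdot F\ge\theta p$ to obtain

$$|B|^2-2y\cdot B\le-2\kappa M^2p+C\eta M(M+|y|).$$

Sum over $T\le t<2T$ and use $P/T\le4\varepsilon/n$. The time average of $\mathbb Ep$ is then at most $n^{-1/2+o(1)}$. By (S2) and (S4), $v\le Cn(p+\eta)$, and the claim follows. ∎

### 5. Proof of Theorem 2(c)

*Removing the oscillation.* Let $s(t)$ start at $1$ and change sign whenever pattern $1$ is drawn. Define

$$z=y-\tfrac14sMe_1,\qquad G=B-\tfrac12sMe_1,\qquad g=\tfrac M4-\varepsilon t,\qquad g'=\tfrac M4+\varepsilon t .$$

Equation (2) becomes $z(t+1)=z(t)-G^{\mu(t)}e_{\mu(t)}$. Speculators with $a_i^1=s$ trade unless $-a_i\cdot z\ge g$. The others trade only if $a_i\cdot z>g'$. Hence $G$ is a subgradient of the convex function

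$$\Psi_s(z)=(\bar\Omega+s\Xi)\cdot z+\sum_{a_i^1=s}(-a_i\cdot z-g)_++\sum_{a_i^1=-s}(a_i\cdot z-g')_+ ,$$

where

$$\bar\Omega=\Omega+\tfrac12\sum_ia_i,\qquad\Xi=\tfrac12\Big(\sum_ia_i^1a_i-Me_1\Big).$$

As in (S1), both vectors typically have length of order $Mn^{-1/2}$, and $w=-\bar\Omega/|\bar\Omega|$ has $\|w\|_\infty\le P^{-1/3}$.

Take $k=h/\sqrt2$, so that $\mathrm e^{-k^2/2}=n^{-1/2}$. Put

$$R=g/k,\qquad z^*=(1-\delta)Rw,\qquad Z=z-z^*.$$

We start from $Z=0$. Throughout, $g\ge\kappa M/2$.

On the ball $|Z|\le2\rho R$, Hoeffding's bound and (S3) show that at most $LM$ speculators have $|a_i\cdot z|\ge g$, where $L=n^{-1/2+o(1)}$. By (S2) we may choose $L$ so that the subgradients of $\Psi_\pm$ also have length at most $LM$ there. In this ball $|B|=(\frac12+o(1))M$. It thus suffices to show that the process stays in it.

*The restoring force.* We claim that if $\rho R/2\le|Z|\le\rho R$, then

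$$\Gamma:=\sum_{s=\pm}[\Psi_s(z)-\Psi_s(z^*)]\ge M^2n^{-1/2-o(1)}.\tag{11}$$

Summing over $s$ gives

$$\Psi_+(z)+\Psi_-(z)=2\bar\Omega\cdot z+\sum_i(-a_i\cdot z-g)_++\sum_i(a_i\cdot z-g')_+ .$$

At $z^*$ only speculators with $|a_i\cdot w|>k/(1-\delta)$ contribute to the sums. By (S3) there are at most $CMn^{-1/2}\mathrm e^{-\sqrt k}$ of them. By (S2) their contribution is at most $|\bar\Omega|R/k^2$.

At $z$, suppose first that more than $k^4Mn^{-1/2}$ speculators have $-a_i\cdot z>(1+\delta)g$. The first sum then exceeds $k^{7/2}RMn^{-1/2}$, which dominates $2|\bar\Omega||Z|$. Otherwise Lemma 1 applies with $\theta=(1+\delta)g$ and gives $2\bar\Omega\cdot Z\ge c|\bar\Omega|Rk^{-5/4}$. In both cases Eq. (11) follows.

*Averaging over the sign.* Divide time into blocks of $KP$ steps, with $K=\lceil n^{1/10}\rceil$. Consider a block starting at $Z_0$ with $|Z_0|\le\rho R$, and stop the process if it leaves the larger ball.

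We use Pinelis' inequality [17, Thm. 3.4]. A Hilbert-space martingale with increments at most $l$ and total conditional variance at most $\Sigma^2$ ever reaches norm $X$ with probability at most $2\exp[-X^2/(2\Sigma^2+2lX/3)]$.

Apply it to the martingale part of $z$, and to $s(t)+\frac2P\sum_{t'<t}s(t')$. Except with probability $C\exp(-c\sqrt K)$, the former stays below $K^{3/4}LM$, and $|P^{-1}\sum_{\rm block}s|\le K^{3/4}$.

Within a block, $g$, $g'$ and $z^*$ move by at most $\varepsilon KM/n$. Hence $Z$ moves by at most $3KLM\ll\rho R$, and the stopping rule is not triggered. Convexity and the Lipschitz bounds give, at each step of the block,

$$Z_0\cdot G(t)\ge\Psi_{s(t)}(z_0)-\Psi_{s(t)}(z_0^*)-CKL^2M^2,$$

where $\Psi$, $z_0$ and $z_0^*$ are taken at the start of the block. The difference of the two $\Psi$ terms is $\Gamma/2+s(t)\Gamma'$, with $|\Gamma'|\le LM^2$. Summing over the block, its endpoint $Z_1$ satisfies

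$$|Z_1|^2-|Z_0|^2\le-K\Gamma+CM^2\big(K^{3/4}L+K^2L^2+K/n\big).$$

If $|Z_0|\ge\rho R/2$, Eq. (11) bounds the right side by $-M^2n^{-2/5-o(1)}$. This outweighs the decrease of $(\rho R)^2$, which is at most $CM^2K/n$. If $|Z_0|<\rho R/2$, the displacement is too small to reach $\rho R$. In either case the block ends with $|Z_1|\le\rho R$. A union bound over at most $n/\varepsilon$ blocks completes the proof. ∎

### 6. Proof of Theorem 3

Use $|m|^2/P\ge-2m\cdot y-P|y|^2$ and minimize over $\phi$. For every $y$ this gives

$$\min H_\varepsilon\ge-2\Omega\cdot y-P|y|^2-2\sum_i(a_i\cdot y-\varepsilon)_+ .\tag{12}$$

Equality holds at $y=-m/P$, with $m$ evaluated at a minimizer. Indeed, optimality requires $\phi_i=1$ when $a_i\cdot y>\varepsilon$ and $\phi_i=0$ when $a_i\cdot y<\varepsilon$.

Let $\bar\chi=\min(\chi,1)$ and $w=-\Omega/|\Omega|$. Inserting $y=\bar\chi\sqrt{n_p}\,w$ in Eq. (12) and using (S1) gives

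$$\min H_\varepsilon\ge NH_0\big(2\bar\chi-\bar\chi^2-o(1)\big).$$

At the optimal $y$, Eq. (4) shows that fewer than $P$ speculators have $a_i\cdot y>\varepsilon$. By (S3) and Lemma 1, $y\cdot w\le(1+2\delta)\chi\sqrt{n_p}$. Since $\min H_\varepsilon\le2|\Omega|\,y\cdot w-P(y\cdot w)^2$, the matching upper bound follows.

Now $\min H_\varepsilon$ is concave in $\varepsilon$, with supergradient $2N\nu$. Its limit $2\bar\chi-\bar\chi^2$ is differentiable, so the supergradients converge as well. This gives $\varepsilon\nu/H_0\to\chi(1-\chi)_+$. The limit of $H$ follows from $\min H_\varepsilon=N(H+2\varepsilon\nu)$. ∎

### 7. Proof of Theorem 4

Write $\hat y=y/|y|$ and $\gamma_0=\gamma(0)$. For Gaussian strategies (S4) reads

$$B/M=\gamma(x/r)\hat y+d,\qquad|d|\le\eta .$$

At $r=0$ we take any unit vector $\hat y$ and read $\gamma(x/r)$ as zero. It suffices to show that $r$ follows $r_*(x)=x/q(x)$ below $x_c$ and tends to zero above it.

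Define $T_x(r)=\gamma(x/r)-r$. For a centre $r_0\ge0$, put $D=r-r_0$ and $\hat D=r_0-T_x(r)$. Suppose pattern $\mu$ is drawn, and let $r'$ be the new radius. Compare the new $y/M$ with the vector $r_0\hat y$ whose $\mu$th coordinate has been reversed. The latter has length $r_0$, so

$$(r'-r_0)^2\le(1-\hat y_\mu^2)D^2+(\hat D\hat y_\mu-d_\mu)^2\le(1-\hat y_\mu^2)D^2+\hat y_\mu^2\hat D^2+\beta_\mu .\tag{13}$$

Here $\beta_\mu=2|\hat D\hat y_\mu d_\mu|+d_\mu^2$, and $\sum_\mu\beta_\mu\le3\eta$ when $|\hat D|\le1$.

**Lemma 2.** *Let $\omega=\eta\ln^2n$. Let $r_0(t)\ge0$ and $b(t)\ge c$ be deterministic, with $r_0+b\le1$, each changing by at most $\eta/P$ per step. Suppose that $|D|\le b$ implies $|\hat D|\le b-\omega$. If $|D|\le b-\omega$ initially, then with probability $1-o(1)$ the bound $|D|\le b$ persists for as long as these hypotheses hold, up to $n^2P$ steps.*

*Proof.* Let $\lambda=1/(100\eta)$ and $U=\exp[\lambda(D^2-b^2)]$. Let $\hat U$ be the same expression with $\hat D$ in place of $D$. Moving the interval adds at most $7\eta/P$ to $D^2-b^2$. Before the first exit, Eq. (13) and convexity of the exponential give

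$$\mathbb EU'\le\frac{\mathrm e^{0.07/P}}P\sum_\mu\big[(1-\hat y_\mu^2)U+\hat y_\mu^2\hat U\big]\mathrm e^{\lambda\beta_\mu}\le U+\frac{2\hat U}P .$$

The last step uses $\sum_\mu\hat y_\mu^2=1$ and $\sum_\mu(\mathrm e^{\lambda\beta_\mu}-1)\le\mathrm e^{0.03}-1$. Both $\hat U$ and the initial $U$ are at most $\mathrm e^{-c\ln^2n}$, whereas $U>1$ on exit. The exit probability is therefore at most $(1+2n^2)\mathrm e^{-c\ln^2n}$. ∎

We now follow the market through five stages.

*(i) Leaving the origin.* Put $\rho_0=n^{-1/100}$ and $\vartheta=1/\ln n$. We show that $r$ enters $[\rho_0,\gamma_0-\rho_0]$ within $103$ rounds of $\lfloor\vartheta P\rfloor$ steps.

At each step at most one pattern has $\hat y_\mu^2>1/2$. With probability at least $1-103\vartheta$, no such pattern is drawn. A step from $r<\rho_0$ then ends with $r'^2\le\rho_0^2+(\gamma_0/\sqrt2+\eta)^2$, so it cannot jump over the interval.

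Suppose, then, that $r<\rho_0$ throughout. The counts below hold with probability tending to one as $P\to\infty$, by the law of large numbers.

When a pattern is first drawn, its strategy entries are independent of the past. Then $A(t)$ is centred Gaussian with variance $N_p+V(t)$, and its modulus exceeds half its standard deviation with probability above $0.6$. Each round contains at least $\vartheta P/2$ patterns that occur only once in all the rounds.

Round one thus leaves $\vartheta P/4$ lasting coordinates with $|y_\mu|\ge\sqrt{N_p}/2$. In all later rounds $x/r\le C\sqrt\vartheta$, so $\gamma(x/r)\ge1/3$ and $V\ge M/4$. Round two therefore leaves $\vartheta P/4$ coordinates with $|y_\mu|/M\ge1/(4\sqrt M)$.

Now suppose a round starts with a set $I$ of $\alpha P$ coordinates satisfying $|y_\mu|/M\ge l$. Assume that $\alpha>0$ is independent of $P$ and that $\alpha Pl^2\ge\vartheta/(64n)$, as holds after round two. At most a quarter of $I$ is drawn in the round. At any step, at most $100\eta^2\rho_0^2/l^2\le\alpha P/4$ coordinates have $|d_\mu|>l/(10\rho_0)$.

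Each step therefore draws, with conditional probability at least $\alpha/2$, an untouched member of $I$ with a smaller error. Its value of $|y_\mu|/M$ rises to at least

$$\Big(\frac1{3\rho_0}-1\Big)l-\frac l{10\rho_0}\ge\frac l{5\rho_0}.$$

This happens at least $\alpha\vartheta P/3$ times, while members of $I$ are redrawn at most $\alpha\vartheta^2P$ times. The next round thus starts with $\alpha'=\alpha\vartheta/4$ and $l'=l/(5\rho_0)$, and $\alpha'l'^2\ge n^{1/100}\alpha l^2$. After $101$ such rounds $r^2\ge\alpha Pl^2>1$, a contradiction.

*(ii) Up to $x=n^{-3/5}$.* Take $r_0=\gamma_0/2$. While $r\in[\rho_0/2,\gamma_0-\rho_0/2]$, we have $|\hat D-D|=\gamma_0-\gamma(x/r)\le\eta$. By Eq. (13), the increases of $D^2$ over these at most $n^{2/5}P/\varepsilon$ steps have total expectation at most $n^{-1/10+o(1)}$. Leaving the interval requires an increase of $c\rho_0$, so it has probability $o(1)$.

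*(iii) Up to a small constant $x_0$.* Apply Lemma 2 to the interval $[x,\gamma_0-x^{3/4}]$, whose endpoints move slowly enough. On this interval:

- For $r\le\gamma_0/2$, we have $T_x(r)\ge\gamma(1)-\gamma_0/2>0.04$.
- For $r\ge\gamma_0/2$, we have $T_x(r)\ge x^{3/4}-Cx^2$.
- Everywhere, $\gamma_0-T_x(r)\ge r+cx^2/r^2\ge cx^{2/3}$.

Since $x^{3/4}\ge n^{-9/20}\gg\omega$, the map $T_x$ sends the interval into itself with margin $\omega$.

*(iv) From $x_0$ towards $x_c$.* The equation $\gamma(x/r)=2r$ has two roots, $r_-(x)<x<r_*(x)$, and $\gamma(x/r)>2r$ exactly between them. With $r_0=r_*$,

$$\hat D=(1-Q)D,\qquad Q=\frac{\gamma(x/r)-\gamma(x/r_*)}{r-r_*}.$$

For $r>r_-$ we have $0<Q<2$, including the limit $Q=2q(x)^2$ at $r=r_*$. By compactness, Lemma 2 applies on $[x_0,x_1]$ for any $x_1<x_c$ and any fixed Lipschitz function $b(x)$ with $0<b<r_*-r_-$.

Choose $b(x_0)$ so that $r_-<r_*-b<x_0$. Since $2r_*\ge\gamma_0-Cx_0^2$, the new interval contains that of stage (iii) in its interior. Let $b$ shrink to an arbitrarily small constant by $x=2x_0$. As $x_0$ is arbitrarily small, this proves $r\to r_*(x)$ below $x_c$.

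*(v) Beyond $x_c$.* Take $r_0=0$, and let $x\le X$ for a fixed $X$. For $0\le r\le b$,

$$r-\gamma(x/r)\le\max\{b/2,\;b-\gamma(2X/b)\}.$$

With $b=1$ we also have $T_x(r)\le\gamma_0<1$, so Lemma 2 applies from time zero.

For $x>x_c$, the inequality $q\gamma(q)\le2x_c$ gives $T_x(r)\le(2x_c/x-1)r$. We may therefore shrink $b$ from $1$ to any small constant over any fixed interval of $x$ to the right of $x_c$, and keep it there. Hence $r\to0$.

The limits of $v$ and $V$ now follow from (S4). Squaring Eq. (6) gives $-q^2=W_0(-8\pi x^2)$, which is the stated closed form. ∎
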